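# A short proof of the self-similarity criterion for unions of translates of a Cantor set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a homogeneous symmetric Cantor set and $X$ a finite union of translates of $\Gamma$. Z. Wang (2026) characterized the self-similarity of $X$, first by admissible translation vectors and then by cycles in a finite graph. We prove both characterizations at once, for all parameters, by a short self-contained argument. The key is that whether a point lies in a copy of $X$ of a given small size inside $\Gamma$ is decided by one fixed-length window of its digits. The argument also extends to finite unions of similar copies of $\Gamma$ with arbitrary ratios.

## 1. The theorem

A *copy* of $A\subset\mathbb R$ is a set $\lambda A+b$ with $\lambda\neq0$, and its *ratio* is $|\lambda|$. A nonempty compact set is *self-similar* if it is a finite union of copies of itself with ratios less than $1$. Reflections, unequal ratios and overlaps are allowed.

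Fix integers $N,m\ge1$ and a real number $0<\beta<1/(N+1)$. Let $\Omega=\{0,\dots,N\}$, and let $\Gamma$ be the attractor of the maps
$$\phi_i(x)=\beta x+i\,\frac{1-\beta}{N},\qquad i\in\Omega .$$
Its convex hull is $[0,1]$, and $\Gamma=1-\Gamma$. For a vector $\mathbf t=(t_0,\dots,t_m)$ with $0=t_0<\dots<t_m$, put
$$D=\{t_0,\dots,t_m\},\qquad X=\Gamma_{\mathbf t}=\Gamma+D=\bigcup_{j=0}^m(\Gamma+t_j).$$
The *conjugate* $\hat{\mathbf t}$ lists $t_m-D$ in increasing order. Thus $\Gamma_{\hat{\mathbf t}}=1+t_m-X$ is the mirror image of $X$.

The following definitions are those of [W26].

**Admissibility.** For $u\in\Omega^n$ write $|u|=n$ and $\phi_u=\phi_{u_1}\circ\dots\circ\phi_{u_n}$, so that
$$\phi_u(x)=\beta^nx+\frac{1-\beta}{N}\sum_{k=1}^n u_k\beta^{k-1}.$$
Let
$$E_n=\{\phi_u(0):u\in\Omega^n\},\qquad \Omega^n_\varepsilon=\{u\in\Omega^n:\phi_u(\varepsilon D)\subset E_n\}\quad(\varepsilon=\pm).$$
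The sets $T_n=\beta^{-n}E_n$ increase with $n$. Let $T$ be their union. If $D\subset T$, let $\tau\ge1$ be least with $D\subset T_\tau$.

The vector $\mathbf t$ is *admissible* if $D\subset T$ and there are finite sets $I_\pm\subset\bigcup_{n\ge\tau}\Omega^n_\pm$ with
$$\Gamma=\bigcup_{u\in I_+}\phi_u(X)\ \cup\bigcup_{u\in I_-}\phi_u(1-X).$$

**The graph.** We write $\beta\in\mathcal B_N$ if every equality of finite sums $\sum a_k\beta^k=\sum b_k\beta^k$, with $a_k\in\{0,\dots,2N\}$ and $b_k\in\Omega$, forces $a_k=b_k$ for all $k$. In that case put $\vartheta=0$. Otherwise let $\vartheta$ be the least positive integer with
$$(N+1)\beta+N\beta^{\vartheta+1}\le1. \tag{1}$$
(In [W26] this is written $\beta\le\beta_\vartheta$, where $\beta_\vartheta$ is the positive root of the corresponding equation.)

For $D\subset T$, put $L=\tau+\vartheta$ and
$$W=\{w\in\Omega^L:\ \phi_w(0)\in\phi_u(\varepsilon D)\text{ for some sign }\varepsilon\text{ and some }u\in\Omega^L_\varepsilon\}.$$
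The directed graph $G_{\mathbf t}$ has vertex set $V=\Omega^L\setminus W$. It has an edge $v\to v'$ whenever $v_2\dots v_L=v'_1\dots v'_{L-1}$. Loops count as cycles.

**Theorem 1** (Wang [W26, Theorems 1.2 and 1.4]).

(a) *$X$ is self-similar if and only if $\mathbf t$ or $\hat{\mathbf t}$ is admissible.*

(b) *If $D\subset T$, then $\mathbf t$ is admissible if and only if $G_{\mathbf t}$ has no cycle.*

**Previous work.** Deng and Liu [DL] treated $m=N=1$ and $\beta=1/q$ for integers $q\ge3$. Kong, Li, Wang, Yao and Zhang [K+] introduced admissible vectors and the graph, and proved the theorem for $\beta<1/(2N+1)$. Wang [W26] reached the full range $\beta<1/(N+1)$, using the classification of self-embeddings of $\Gamma$ in [W25]. To our knowledge, that is the only previous proof in the full range.

**What is new.** Our contribution is the proof in Section 2, which quotes no result from these papers. It differs from Wang's in two main ways.

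- It goes from self-similarity directly to the absence of cycles, by testing one point for each cycle. Parts (a) and (b) then follow from a single circle of implications.
- It replaces the analysis of carries in base $\beta$ by comparing a diameter with a gap. The same gap inequality also classifies the copies of $\Gamma$ in $\Gamma$.

Section 3 says precisely what is removed and which ideas are retained. Section 4 gives a new extension, which is not needed for Theorem 1.

## 2. The proof

For a word $u$ of length $n\ge0$, the *cylinder* $[u]=\phi_u(\Gamma)$ has *level* $n$, diameter $\beta^n$ and left endpoint $\phi_u(0)$. The cylinders of each level partition $\Gamma$. So the points $x\in\Gamma$ correspond bijectively to their *addresses* $x_1x_2\ldots\in\Omega^{\mathbb N}$, where $x\in[x_1\dots x_n]$ for all $n$.

A *gap* of a compact set $A$ is a bounded component of $\mathbb R\setminus A$. Let $g(A)$ be the greatest length of a gap, and put
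$$\gamma=\frac{1-(N+1)\beta}{N}>0 .$$
Consecutive children $[u0],\dots,[uN]$ of $[u]$ are separated by gaps of length $\gamma\beta^{|u|}$. These are all the gaps of $\Gamma$, so $g(\Gamma)=\gamma$.

Let $A\subset\Gamma$ be compact with more than one point, and let $[u]$ be the smallest cylinder containing it. Then $A$ meets two children of $[u]$, and therefore
$$g(A)\ \ge\ \gamma\beta^{|u|}. \tag{2}$$

Call a copy of $X$ that is contained in $\Gamma$ a **tile**. Tiles may overlap.

**Lemma 2.** *Every copy of $\Gamma$ contained in $\Gamma$ is a cylinder. The tiles are exactly the sets*
$$\phi_u(\Gamma+\varepsilon D)=\beta^n\Gamma+\phi_u(\varepsilon D),\qquad n\ge1,\quad \varepsilon=\pm,\quad u\in\Omega^n_\varepsilon. \tag{3}$$

*Proof.* Let $A\subset\Gamma$ be a copy of $\Gamma$. By symmetry, $A=r\Gamma+b$ with $r>0$. Let $[u]$ be the smallest cylinder containing $A$. Since $g(A)=\gamma r$, inequality (2) gives $r\ge\beta^{|u|}$. As $A\subset[u]$, this forces $r=\beta^{|u|}$ and $b=\phi_u(0)$. So $A=[u]$.

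Now let $\varepsilon rX+b$ be a tile, with $r>0$. Its pieces $\varepsilon r(\Gamma+t_j)+b$ are then cylinders of a common diameter $r=\beta^n$. Here $n\ge1$ because $\operatorname{diam}X>1$. If piece $0$ is $[u]$, then piece $j$ is
$$[u]+\varepsilon\beta^nt_j=\phi_u(\Gamma+\varepsilon t_j),$$
and its left endpoint $\phi_u(\varepsilon t_j)$ lies in $E_n$. So the tile has the form (3).

Conversely, a set (3) is a union of cylinders. It is a copy of $X$ because $\Gamma+D=X$ and $\Gamma-D=1-X$. ∎

We say that a tile of ratio $\beta^n$ has *level* $n$. By (3), there are finitely many tiles of each level. When $D\subset T$, admissibility says exactly that $\Gamma$ is a finite union of tiles of levels at least $\tau$.

**Lemma 3 (window rule).** *Let $D\subset T$ and $n\ge L$. A point $x\in\Gamma$ lies in a tile of level $n$ if and only if $x_{n-L+1}\dots x_n\in W$.*

*Proof.* For $n=L$ this is the definition of $W$, by (3). In general, it suffices to show that every tile $Y$ of level $n$ lies in a cylinder of level $n-L$. Indeed, the tiles of level $n$ are then exactly the images of the tiles of level $L$ under the maps $\phi_v$ with $|v|=n-L$, and $\phi_v$ prefixes $v$ to an address.

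Suppose $\beta\notin\mathcal B_N$. Condition (1) says that $\beta^{\vartheta+1}\le\gamma$. Also $\beta^\tau X\subset\beta^\tau\Gamma+E_\tau=\Gamma$, so $\operatorname{diam}X\le\beta^{-\tau}$. If $[v]$ is the smallest cylinder containing $Y$, then (2) gives
$$\gamma\beta^{|v|}\le g(Y)<\operatorname{diam}Y\le\beta^{n-\tau}\le\gamma\beta^{n-L-1}.$$
Hence $|v|\ge n-L$.

Suppose $\beta\in\mathcal B_N$, so $L=\tau$. Write $Y$ as in (3), and let $[u']$ be its piece $j$. Since $t_j\in T_\tau$, we have $\beta^nt_j=\phi_d(0)$ for a word $d\in\Omega^n$ beginning with $n-L$ zeros. Thus
$$\sum_{k=1}^n(a_k+d_k)\beta^k=\sum_{k=1}^n b_k\beta^k,$$
where $(a,b)$ is $(u,u')$ or $(u',u)$ according to the sign $\varepsilon$. By the definition of $\mathcal B_N$, we have $a_k+d_k=b_k$ for all $k$. So every piece of $Y$ lies in $[u_1\dots u_{n-L}]$. ∎

**Proof of Theorem 1.** If $X$ is self-similar, iterating its decomposition puts each of its points in arbitrarily small copies of $X$ contained in $X$. Since $X\cap(-\infty,t_1)\subset\Gamma$, we obtain:

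> $(*)$ If $X$ is self-similar, then every $x\in\Gamma$ with $x<t_1$ lies in tiles of arbitrarily high level.

We first prove three implications under the assumption $D\subset T$.

*If $X$ is self-similar, then $G_{\mathbf t}$ has no cycle.* Going round a cycle forever would spell a sequence $c\in\Omega^{\mathbb N}$ with no block of length $L$ in $W$. Choose $k$ with $\beta^k<t_1$, and let $x$ have address $0^kc$. Then $x<t_1$. By Lemma 3, $x$ lies in no tile of level $n\ge k+L$. This contradicts $(*)$.

*If $G_{\mathbf t}$ has no cycle, then $\mathbf t$ is admissible.* A walk in $G_{\mathbf t}$ cannot repeat a vertex. So in every address, one of the first $|V|+1$ blocks of length $L$ lies in $W$. By Lemma 3, $\Gamma$ is the union of the finitely many tiles of levels $L,\dots,L+|V|$. These levels are at least $\tau$.

*If $\mathbf t$ is admissible, then $X$ is self-similar.* Write $\Gamma$ as a finite union of tiles $Y_i$. Then $X=\bigcup_{i,j}(Y_i+t_j)$, and each $Y_i+t_j$ is a copy of $X$ of ratio at most $\beta$.

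So the three properties are equivalent when $D\subset T$, which proves (b).

The same equivalence applies to $\hat{\mathbf t}$ and the mirror image of $X$ when $t_m-D\subset T$. For (a), it therefore remains to show that if $X$ is self-similar, then $D\subset T$ or $t_m-D\subset T$.

By $(*)$, some tile (3) contains $0$. Then $\phi_u(\varepsilon D)\subset E_n$ is a translate of $\varepsilon\beta^nD$ with least element $0$. So it equals $\beta^nD$ or $\beta^n(t_m-D)$, and hence $D\subset T_n$ or $t_m-D\subset T_n$. ∎

**Remark.** The first case of Lemma 3 uses only the inequality $\beta^{L+1}\operatorname{diam}X\le\gamma$. So Theorem 1(b) also holds for the graph built from any $L\ge\tau$ with $\beta^{L+1}(1+t_m)\le\gamma$. In particular, one can apply the criterion without deciding whether $\beta\in\mathcal B_N$.

## 3. Comparison with the earlier proof

The proof in [W26, §§2–3] uses eight auxiliary results, one of them imported from [W25], and separate closing arguments for (a) and (b). The following parts are no longer needed.

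1. **Extracting a finite cover from an unknown iterated function system** (Propositions 2.1 and 2.4). There one isolates a cylinder from the rest of $X$, writes it as a finite union of copies of $X$, and rescales. Here the pointwise fact $(*)$ suffices, because the window rule ignores the prefix $0^k$. The finite cover comes from the graph.

2. **Checking that this cover is admissible** (the proof of Theorem 1.2). This includes a lower bound on word lengths for each orientation. Our cover has levels at least $L\ge\tau$ by construction.

3. **The symbolic covering criterion and the recursion between word sets of different lengths** (Proposition 3.1, Lemma 3.2, Proposition 3.4, and the change of range in the proof of Theorem 1.4). We use one word set. Tiles are defined geometrically, so it is immediate that $\phi_v$ maps tiles to tiles, and that $\phi_v^{-1}$ does so for tiles inside $[v]$.

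4. **The carry estimate** (Lemma 3.3). Its thresholds $\beta_k$ have a geometric meaning: $\beta\le\beta_k$ says that $\beta^{k+1}\le\gamma$. The estimate becomes the fact that a set cannot cross a gap longer than itself, which is one application of (2).

Several ideas are retained, and all are proved above.

- The first assertion of Lemma 2, and its proof by largest gaps, are from [W25, Theorem 1.2].
- The use of small copies near the left end of $X$, the test at the point $0$, and the digit comparison for $\beta\in\mathcal B_N$ appear in [W26].
- The pigeonhole argument on the graph is from [K+, Proposition 1.3]. The passage from admissibility to self-similarity is as in [W26, Proposition 2.1].

## 4. Unions of copies with arbitrary ratios

The argument hardly uses that the pieces of $X$ are translates of one another. Let $X$ now be any nonempty finite union of copies of $\Gamma$, with arbitrary ratios and overlaps. A tile is again a copy of $X$ contained in $\Gamma$. Call it *primitive* if it lies in no cylinder of level $1$. Let $\sigma:\Gamma\to\Gamma$ delete the first digit of the address.

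**Theorem 4.** *There are finitely many primitive tiles, and their union $H$ is a finite, possibly empty, union of cylinders. The set $X$ is self-similar if and only if $H$ meets every periodic orbit of $\sigma$.*

*Proof.* Write $X=h_1(\Gamma)\cup\dots\cup h_p(\Gamma)$, with similarities $h_j$ and $p$ minimal. Replacing $X$ by a copy, assume that $h_1$ is the identity. We have $g(X)>0$, since $X$ is infinite and nowhere dense.

By (2), a primitive tile has ratio at least $\gamma/g(X)$. By the first assertion of Lemma 2, its $p$ pieces are cylinders. Their levels are therefore bounded by some $L\ge1$ independent of the tile. This proves the first claim, and $H=\bigcup_{w\in W}[w]$ for some $W\subset\Omega^L$.

Suppose $X$ is self-similar. By minimality of $p$, some point of $\Gamma$ lies outside the compact set $\bigcup_{j\ge2}h_j(\Gamma)$. Hence some cylinder $[v]$ misses that set, and is relatively open in $X$. Given a periodic point $y$, self-similarity provides a copy $Y$ of $X$ with $\phi_v(y)\in Y\subset[v]$. Let $[vu]$ be the smallest cylinder containing $Y$. Then $\phi_{vu}^{-1}(Y)$ is a primitive tile containing $\sigma^{|u|}y$.

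Conversely, suppose $H$ meets every periodic orbit. Then the graph on $\Omega^L\setminus W$, with edges as in Section 1, has no cycle. So every address begins with a word $vw$, where $w\in W$ and $|v|\le(N+1)^L$. Thus $\Gamma$ is the union of the finitely many tiles $\phi_v(Z)$ with $Z$ primitive and $|v|\le(N+1)^L$. Consequently $X$ is the finite union of the sets $h_j\phi_i\phi_v(Z)$, with $1\le j\le p$ and $i\in\Omega$. Each is a copy of $X$ of diameter at most $\beta\operatorname{diam}X$. ∎

A related role for cycles in the self-similarity of graph-directed attractors is studied in [FHZ].
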